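# A short proof of the Eschmeier–Langendörfer characterization of Toeplitz operators with pluriharmonic symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eschmeier and Langendörfer characterized Toeplitz operators with pluriharmonic symbol, on the space with kernel $(1-\langle z,w\rangle)^{-m}$, by an identity of Brown–Halmos type. We prove their theorem for all $m$ and in all dimensions by evaluating the identity on reproducing kernels and comparing Taylor coefficients. One computation gives both implications and the formula for the symbol.

## 1. The theorem

Fix integers $m,n\ge1$. Let $H$ be the Hilbert space of holomorphic functions on the unit ball $\mathbb B\subset\mathbb C^n$ with reproducing kernel

$$
K(z,w)=K_w(z)=(1-\langle z,w\rangle)^{-m}=\sum_{k\ge0}a_k\langle z,w\rangle^k,\qquad a_k=\binom{m+k-1}{k}.
$$

Inner products are linear in the first variable. The monomials $e_\alpha(z)=z^\alpha$ form an orthogonal basis of $H$, with $\|e_\alpha\|^{-2}=\rho_\alpha:=a_{|\alpha|}\,|\alpha|!/\alpha!$. Thus

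$$
K_w=\sum_\alpha\rho_\alpha\bar w^\alpha e_\alpha\ \text{ in norm},\qquad
u(z)=\sum_\beta\rho_\beta\langle u,e_\beta\rangle z^\beta\quad(u\in H).\tag{1}
$$

Multiplication by $z_i$ is a weighted shift $M_i$ with squared weights $(\alpha_i+1)/(m+|\alpha|)\le1$, so it is bounded. The reproducing property gives $M_i^*K_w=\bar w_iK_w$.

We use the definitions of [5].

**The identity.** Let $M:H^n\to H$ be the row operator $(u_i)\mapsto\sum_i z_iu_i$. Let $P$ be the orthogonal projection onto $(\ker M)^\perp=\overline{\operatorname{Im}M^*}$. Let $\delta$ be the bounded diagonal operator that fixes constants and multiplies homogeneous polynomials of degree $k\ge1$ by

$$
\frac{m+k-1}{k}=\frac{a_k}{a_{k-1}}.
$$

The *Cauchy dual* of $M$ is $M'=\delta M$. For $X\in L(H)$, put $\sigma(X)=\sum_iM_iXM_i^*$, and let $X^{(n)}=X\oplus\dots\oplus X$ act on $H^n$. The identity in question is

$$
M'^*TM'=P\,\Psi(T)^{(n)}P,\qquad\text{where}\quad
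\Psi(T)=\sum_{j=0}^{m-1}(-1)^j\binom m{j+1}\sigma^j(T).\tag{BH}
$$

**Toeplitz operators.** For $h\in H$, let $T_h$ be multiplication by $h$ on the domain $\{u\in H:hu\in H\}$, which contains the polynomials. Every polynomial $p$ also lies in the domain of $T_h^*$, because $\langle hu,p\rangle$ is a fixed linear combination of finitely many Taylor coefficients of $u$.

An operator $T\in L(H)$ is a *Toeplitz operator with pluriharmonic symbol* $g+\bar h$, where $g,h\in H$, if $Tp=gp+T_h^*p$ for every polynomial $p$. Since the monomials form an orthogonal basis, this says exactly that

$$
\langle Te_\alpha,e_\beta\rangle=\langle ge_\alpha,e_\beta\rangle+\langle e_\alpha,he_\beta\rangle\qquad\text{for all }\alpha,\beta.\tag{T}
$$

Neither $g$ nor $h$ is assumed to be a multiplier.

**Theorem 1** (Eschmeier–Langendörfer [5, Theorems 4 and 5]). *An operator $T\in L(H)$ satisfies* (BH) *if and only if it is a Toeplitz operator with pluriharmonic symbol. In that case one may take*

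$$
g=T1-(T1)(0),\qquad h=T^*1.
$$

## 2. Previous work and what is new

The case $m=n=1$ is due to Brown and Halmos [3]. Louhichi and Olofsson [7] treated $n=1$ with integer $m$, and Olofsson and Wennman [8] extended this to all standard weighted Bergman spaces of the disc. After [5], Langendörfer [6] treated a class of unitarily invariant spaces on the ball, and Popescu [10] proved a noncommutative analogue. Recently Panja [9] described Toeplitz operators with bounded harmonic symbols on weighted Bergman spaces as the fixed points of a completely positive map.

The simplest earlier proof of Theorem 1 known to me is that of [5]. It imports the closed range of $M$, the diagonalization of $MM^*$, and two lemmas concerning the Cauchy dual. It then has five stages:

1. Verify (BH) for the operators of multiplication by monomials and their adjoints.
2. Define the homogeneous components of $T$ by operator-valued integrals, and show that they inherit (BH).
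3. Show by induction that homogeneous solutions of nonnegative degree are multiplication operators.
4. Reassemble $T$ by Fejér summation.
5. Prove the converse by a separate approximation argument.

Popescu's proof [10, §2] also uses homogeneous components and Fejér summation.

**What is new here is the proof.** It needs none of these five stages and none of the imported results. The observation is that, on the vectors $M^*K_w$, the identity (BH) becomes an explicit formula for $\langle TK_w,K_z\rangle$ in terms of $T1$ and $T^*1$. Beyond Section 1, the proof uses only the binomial theorem and uniqueness of Taylor coefficients.

The tools are classical. Describing $T$ by $\langle TK_w,K_z\rangle$ goes back to Berezin [2]; see Engliš [4] for its use with Hardy space Toeplitz operators. That $\sigma$ corresponds to multiplication by $\langle z,w\rangle$ is the idea behind Agler's hereditary calculus [1]. Formula (2) below is the kernel form of the identity $M'M^*=P_{\operatorname{Im}M}$, which is also used in [5]. We derive it directly.

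The comparison above is with the arXiv versions of [5] and [10]. I have not examined the full texts of [6]–[9] or the journal version of [5], and I claim no priority for the supplementary statements in Section 4.

## 3. Proof of Theorem 1

Put $F(z,w)=\langle TK_w,K_z\rangle$. We show that both conditions in the theorem are equivalent to the existence of $g,h\in H$ with

$$
F(z,w)=\bigl(g(z)+\overline{h(w)}\bigr)K(z,w)\qquad(z,w\in\mathbb B).\tag{$*$}
$$

**Step 1: (BH) holds if and only if $(*)$ holds for some $g,h\in H$.**

The kernels span a dense subspace of $H$, so the vectors

$$
v_w=M^*K_w=(\bar w_1K_w,\dots,\bar w_nK_w)
$$

span a dense subspace of $\operatorname{Im}P$. Since $M'=M'P$, each side of (BH) is unchanged on multiplying by $P$ on the left and right. Hence (BH) holds if and only if its two sides have the same matrix elements between all $v_w$ and $v_z$.

Write $t=\langle z,w\rangle$. We have $(Mv_w)(z)=tK(z,w)=\sum_{k\ge1}a_{k-1}t^k$. Applying $\delta$ replaces $a_{k-1}$ by $a_k$, so

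$$
M'v_w=K_w-1=K_w-K_0.\tag{2}
$$

The left side of (BH) therefore gives

$$
\langle TM'v_w,M'v_z\rangle=F(z,w)-F(z,0)-F(0,w)+F(0,0).\tag{3}
$$

For every $X\in L(H)$,

$$
\langle X^{(n)}v_w,v_z\rangle=\langle\sigma(X)K_w,K_z\rangle=t\,\langle XK_w,K_z\rangle.\tag{4}
$$

Since $\sum_{j=0}^{m-1}(-1)^j\binom m{j+1}t^{j+1}=1-(1-t)^m$, the right side of (BH) gives

$$
\langle\Psi(T)^{(n)}v_w,v_z\rangle=\bigl(1-(1-t)^m\bigr)F(z,w)=F(z,w)-\frac{F(z,w)}{K(z,w)}.\tag{5}
$$

Comparing (3) and (5), we see that (BH) is equivalent to

$$
F(z,w)=\bigl(F(z,0)+F(0,w)-F(0,0)\bigr)K(z,w).\tag{6}
$$

Now $F(z,0)=(T1)(z)$ and $F(0,w)=\overline{(T^*1)(w)}$. So (6) is $(*)$ with $g=T1-(T1)(0)$ and $h=T^*1$, both of which lie in $H$.

Conversely, suppose $(*)$ holds for any two functions $g,h$. Since $K(z,0)=K(0,w)=1$, we get $F(z,0)+F(0,w)-F(0,0)=g(z)+\overline{h(w)}$, and (6) follows.

**Step 2: for given $g,h\in H$, $(*)$ is equivalent to (T).**

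By (1), the three terms of $(*)$ are

$$
\begin{aligned}
F(z,w)&=\sum_\alpha\rho_\alpha\,\bar w^\alpha\,(Te_\alpha)(z),\\
g(z)K(z,w)&=\sum_\alpha\rho_\alpha\,\bar w^\alpha\,(ge_\alpha)(z),\\
\overline{h(w)}K(z,w)&=\sum_\beta\rho_\beta\,z^\beta\,\overline{(he_\beta)(w)}.
\end{aligned}
$$

These functions are holomorphic in $(z,\bar w)$. By (1) again, their Taylor coefficients at $z^\beta\bar w^\alpha$ are $\rho_\alpha\rho_\beta$ times

$$
\langle Te_\alpha,e_\beta\rangle,\qquad\langle ge_\alpha,e_\beta\rangle,\qquad\langle e_\alpha,he_\beta\rangle,
$$

respectively. So $(*)$ holds if and only if (T) does. ∎

## 4. Supplements

Nothing in this section is needed for the proof above.

### The projection and the Cauchy dual

In [5], $P$ is written $P_{\operatorname{Im}M^*}$, and $M'$ is also described as an extension of $M(M^*M)^{-1}$. Both descriptions follow from (2).

Indeed, (2) says that $M'M^*=I-E$, where $Eu=u(0)$ is the orthogonal projection onto the constants. As $EM=0$, we get $M^*M'M^*=M^*$ and $M'M^*M=M$. By the first identity, $M^*M'$ is the identity on $\overline{\operatorname{Im}M^*}$. It vanishes on $\ker M$, so $M^*M'=P$, and $\operatorname{Im}M^*$ is closed. The second identity then gives $M'=M(M^*M)^{-1}$ on $\operatorname{Im}M^*$.

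### The symbol and the classical definition

Let $\widetilde T(z)=F(z,z)/K(z,z)$ be the Berezin transform of $T$. Recall that for $m\ge n$, the space $H$ is a closed subspace of $L^2(\mu)$ for a probability measure $\mu$. For $m>n$, $\mu$ is proportional to $(1-|z|^2)^{m-n-1}dV$. For $m=n$, it is normalized surface measure on the sphere, and functions are identified with their radial boundary values.

**Corollary 2.**

(a) *The symbol $f=g+\bar h$ in Theorem 1 equals $\widetilde T$. In particular it is unique, and $\sup_{\mathbb B}|f|\le\|T\|$.*

(b) *An operator $T\in L(H)$ satisfies* (BH) *if and only if $\widetilde T$ is pluriharmonic.*

(c) *For $m\ge n$, the solutions of* (BH) *are exactly the operators $u\mapsto P_H(fu)$ with $f$ bounded and pluriharmonic, where $P_H$ is the orthogonal projection of $L^2(\mu)$ onto $H$.*

*Proof.* (a) Put $w=z$ in $(*)$, and use $|F(z,z)|\le\|T\|K(z,z)$.

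(b) One direction follows from (a). For the other, write $\widetilde T=g+\bar h$ with $g,h$ holomorphic on $\mathbb B$. The two sides of $(*)$ are holomorphic in $(z,\bar w)$ and agree when $w=z$, so they agree everywhere. Step 1 gives (6), and hence (BH).

(c) Let $f$ be bounded and pluriharmonic. Write $f=g+\bar h$ with $g,h$ holomorphic and $g(0)=0$. On each sphere $|z|=r<1$ the function $gh$ has mean zero, so $|g|^2+|h|^2$ has the same mean as $|f|^2$. These means are bounded, so $g,h\in H$. Moreover,

$$
\langle fe_\alpha,e_\beta\rangle_{L^2(\mu)}=\langle ge_\alpha,e_\beta\rangle+\langle e_\alpha,he_\beta\rangle.
$$

Thus $u\mapsto P_H(fu)$ satisfies (T), and hence (BH). Conversely, a solution of (BH) has a bounded symbol $f$ by (a). By (T) and the same display, it has the same matrix as $u\mapsto P_H(fu)$. ∎

### Other kernels

The proof of Theorem 1 used the special form of $K$ only in the binomial identity preceding (5). It therefore extends to other unitarily invariant kernels; compare [6, 8].

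Let $\kappa(t)=\sum a_kt^k$ converge for $|t|<1$, with $a_0=1$ and all $a_k>0$. Assume that the ratios $a_k/a_{k-1}$ are bounded above and away from zero. Take $K(z,w)=\kappa(\langle z,w\rangle)$, and let $\delta$ multiply degree $k\ge1$ by $a_k/a_{k-1}$. Then $M$ and $\delta$ are bounded, and we define $M'$, $P$, $\sigma$ and Toeplitz operators as before.

Define $b_j$ by the formal identity $1-1/\kappa(t)=\sum_{j\ge0}b_jt^{j+1}$. For a polynomial $p$, put

$$
\Psi(T)p=\sum_{j\ge0}b_j\,\sigma^j(T)p.
$$

The sum is finite, because $\sigma^j(T)p=0$ for $j>\deg p$.

**Proposition 3.** *In this setting, $T\in L(H)$ is a Toeplitz operator with pluriharmonic symbol if and only if*

$$
\langle TM'x,M'y\rangle=\langle\Psi(T)^{(n)}x,y\rangle\qquad\text{for all }x,y\in M^*\mathbb C[z].\tag{7}
$$

*Whenever $\Psi(T)$ extends to a bounded operator, (7) is equivalent to $M'^*TM'=P\,\Psi(T)^{(n)}P$.*

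*Proof.* Regard $v_w=\sum_\alpha\rho_\alpha\bar w^\alpha M^*e_\alpha$ as a formal power series, and apply operators and inner products coefficientwise. Then (7) is equivalent to the same identity for $x=v_w$ and $y=v_z$, as formal series in $(z,\bar w)$.

Formulas (2)–(4) are unchanged. By (4), the right side of (7) becomes $\sum_jb_jt^{j+1}F=F-F/K$, where each coefficient involves only finitely many $j$. So (7) is equivalent to (6), which is an identity between convergent series. The rest of Section 3 applies verbatim. The last assertion holds because $M^*\mathbb C[z]$ is dense in $\operatorname{Im}P$. ∎

No assumption on the zeros of $\kappa$ or the signs of the $b_j$ is needed. In particular, Proposition 3 covers $(1-\langle z,w\rangle)^{-m}$ for every real $m>0$.

## References

[1] J. Agler, *The Arveson extension theorem and coanalytic models*, Integral Equations Operator Theory 5 (1982), 608–631.

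[2] F. A. Berezin, *Covariant and contravariant symbols of operators*, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 1134–1167.

[3] A. Brown and P. R. Halmos, *Algebraic properties of Toeplitz operators*, J. Reine Angew. Math. 213 (1963/64), 89–102.

[4] M. Engliš, *Toeplitz operators and the Berezin transform on $H^2$*, Linear Algebra Appl. 223/224 (1995), 171–204.

[5] J. Eschmeier and S. Langendörfer, *Toeplitz operators with pluriharmonic symbol*, arXiv:1710.10584 (2017). Journal version: *Toeplitz operators with pluriharmonic symbol on the unit ball*, Bull. Sci. Math. 151 (2019), 34–50. Theorem numbers refer to the arXiv version.

[6] S. Langendörfer, *On unitarily invariant spaces and Cowen–Douglas theory*, dissertation, Saarland University, 2019, doi:10.22028/D291-28755.

[7] I. Louhichi and A. Olofsson, *Characterizations of Bergman space Toeplitz operators with harmonic symbols*, J. Reine Angew. Math. 617 (2008), 1–26.

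[8] A. Olofsson and A. Wennman, *Operator identities for standard weighted Bergman shift and Toeplitz operators*, J. Operator Theory 70 (2013), 451–475.

[9] S. Panja, *Toeplitz operators with bounded harmonic symbols on weighted Bergman spaces are the fixed points of a normal unital completely positive map*, arXiv:2611.09731 (2026).

[10] G. Popescu, *Brown–Halmos characterization of multi-Toeplitz operators associated with noncommutative poly-hyperballs*, arXiv:2001.11392 (2020).
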